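\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\Stab{\mathrm{Stab}}
\newcommand\rank{\mathrm{rank}}
\newcommand\sH{{\mathcal H}}
\newcommand\sG{{\mathcal G}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\al{\alpha}
\newcommand\g{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\De{\Delta}
\newcommand\id{{\mathbf 1}}
\newcommand\ghf{graph height function}
\newcommand\hdi{$\sH$-difference-invariant}

\title[Harmonic height functions]{Harmonic height functions\\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

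\begin{document}

\begin{abstract}
Graph height functions appear as a hypothesis in the bridge and locality theorems for self-avoiding walks. Grimmett and Li proved a general existence theorem for harmonic, unimodular \ghf s on transitive graphs, which applies in particular to all Cayley graphs of infinite, finitely generated, virtually solvable groups. We give a short, self-contained proof of their theorem, including its assertions of uniqueness and rationality. The analysis of an induced random walk is replaced by a finite cancellation and a dimension count over the rationals.

In the non-unimodular case, a height function is given by a formula: it is a $p$-adic valuation of the modular function.
\end{abstract}

\maketitle

\section{Introduction, and summary of the proof}

Our aim is to give an elementary proof of the theorem of Grimmett and Li \cite[Thm 3.4]{GL} on the existence of harmonic height functions on transitive graphs. The theorem is stated below, with its original hypotheses and conclusions, as Theorem \ref{thm:main}.

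The motivation comes from self-avoiding walks. On an infinite transitive graph $G$, the $n$th root of the number of $n$-step self-avoiding walks from a fixed vertex converges to the \emph{connective constant} $\mu(G)$; see \cite{HM}. A \emph{\ghf} is a substitute on $G$ for the first coordinate of $\ZZ^d$. It was shown in \cite{GL-loc} that, for graphs with unimodular \ghf s, $\mu$ is also the growth rate of bridges, and that (subject to uniform bounds on the height functions) it is nearly determined by a large ball. Lindorfer \cite{Lin} has treated the non-unimodular case, and a recent application of height functions may be found in \cite{G26}. Some Cayley graphs have no height function \cite{GL-amen}, so that existence requires proof.

The theorem of \cite{GL} starts from a function with invariant differences on one orbit of a group $\sH$ of automorphisms. This is extended harmonically to the whole graph, and the extension is then converted into a height function. The proof in \cite[Sect.\ 7]{GL} studies the random walk induced on the orbit. It uses tail bounds for return times, the mass-transport principle for a signed transport of unbounded range, and optional stopping. A separate argument gives rationality, and an iteration over the orbits gives the height function. Harmonic functions are extended from finite-index subgroups by the same random-walk method in \cite{MY} and, more recently, in \cite{MST}.

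We argue instead as follows. Extend the given function to any integer-valued $f$ with invariant differences. Its Laplacian $\De f$ lies in the finite-dimensional space of $\sH$-invariant functions, and reversing the edges shows that it lies in a certain hyperplane. A dimension count shows that every element of this hyperplane equals $\De g$ for some invariant $g$. Thus we obtain a harmonic function $f-g$, which is rational because the linear algebra is done over $\QQ$. A single linear combination of its translates is the required height function.

The ingredients have antecedents. Correcting a function to a harmonic one by solving an equation on a finite quotient is a classical device for periodic graphs. The closest instances known to us are the harmonic realizations of crystal lattices of Kotani and Sunada \cite{KS,Sun}, the equilibrium placements of \cite{DO}, and the correctors of Alexopoulos \cite{Alex}. In those works the group acts freely. Stabilizers are handled here by Lemma \ref{lem:sum}, which is a nearest-neighbour case of the mass-transport principle of \cite{BLPS}, and which we prove directly. The idea of combining translates is taken from \cite{GL}, as is the use of the modular function in the non-unimodular case. Our contribution is to assemble these ideas into a proof that uses no probability and no infinite sums.

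Section \ref{sec:not} fixes notation. The main theorem and its non-unimodular companion are stated in Section \ref{sec:ghf}, and the existence theorems of \cite{GL} for Cayley graphs are deduced in Section \ref{sec:Cay}. The proofs of the two theorems of Section \ref{sec:ghf} occupy Sections \ref{sec:pf1} and \ref{sec:pf2}, and rely on no result from the works cited.

\section{Graphs, automorphisms, and harmonic functions}\label{sec:not}

We write $\sG$ for the class of simple graphs that are infinite, connected, locally finite, and vertex-transitive. Let $G=(V,E)\in\sG$, with a chosen origin $\id$. Adjacency is denoted by $u\sim v$, and $[u,v\rangle$ is the edge directed from $u$ to $v$. The \emph{Laplacian} of $f:V\to\RR$ is
$$
\De f(u)=\sum_{v\sim u}[f(v)-f(u)],\qquad u\in V,
$$
and $f$ is \emph{harmonic} if $\De f\equiv0$. We say that $f$ \emph{increases everywhere} if each vertex $v$ has neighbours $u$, $w$ with $f(u)<f(v)<f(w)$.

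Let $\sH\le\Aut(G)$. A function $f$, defined on $V$ or on an orbit of $\sH$, is \emph{\hdi} if $f(\al v)-f(\al u)=f(v)-f(u)$ for all $\al\in\sH$ and all $u$, $v$ in its domain. Equivalently, there are constants $c_\al$, not depending on $v$, such that
\begin{equation}\label{eq:di}
f(\al v)=f(v)+c_\al,\qquad \al\in\sH.
\end{equation}
It is \emph{$\sH$-invariant} if every $c_\al$ is zero. The Laplacian of an \hdi\ function on $V$ is evidently $\sH$-invariant.

The group $\sH$ is \emph{quasi-transitive} if it has finitely many orbits on $V$. Let $\Stab_u=\{\al\in\sH:\al u=u\}$. The orbits $\Stab_uv$ are finite, since each lies in a ball about $u$. As in \cite{GL}, we call $\sH$ \emph{unimodular} if
\begin{equation}\label{eq:unim}
|\Stab_uv|=|\Stab_vu|\qquad\text{whenever } u\in\sH v.
\end{equation}

\section{Graph height functions}\label{sec:ghf}

\begin{definition}[\cite{GL-loc}]
Let $G\in\sG$, and let $\sH\le\Aut(G)$ be quasi-transitive. The pair $(h,\sH)$ is a \emph{\ghf} if $h:V\to\ZZ$ vanishes at $\id$, is \hdi, and increases everywhere. The pair is termed \emph{unimodular} if $\sH$ is unimodular, and \emph{harmonic} if $h$ is harmonic.
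\end{definition}

Here is the main theorem. Its proof is in Section \ref{sec:pf1}.

\begin{theorem}[{\cite[Thm 3.4]{GL}}]\label{thm:main}
Let $G\in\sG$, let $\Ga\le\Aut(G)$ be transitive, and let $\sH$ be a unimodular, normal subgroup of finite index in $\Ga$. Let $F:\sH\id\to\ZZ$ be non-constant and \hdi.
\begin{itemize}
\item[(i)] $F$ has exactly one extension $\psi:V\to\RR$ that is harmonic and \hdi.
\item[(ii)] Some harmonic, \hdi\ function $\psi'$ increases everywhere.
\item[(iii)] The function $\psi$ is rational-valued, $\psi'$ may be chosen rational-valued, and $G$ has a harmonic, unimodular \ghf\ $(h,\sH)$.
\end{itemize}
\end{theorem}

When $\sH$ is not unimodular, no function $F$ need be supplied. The next theorem is proved in Section \ref{sec:pf2}.

\begin{theorem}\label{thm:non}
Let $G\in\sG$, let $\Ga\le\Aut(G)$ be transitive, and let $\sH$ be a non-unimodular, normal subgroup of finite index in $\Ga$. There exists $h$ such that both $(h,\sH)$ and $(h,\Ga)$ are \ghf s. It is not always possible to choose $h$ harmonic.
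\end{theorem}

The assertion about $(h,\sH)$ is \cite[Thm 3.5]{GL}, where it is derived from Theorem \ref{thm:main} by passing to a quotient graph. Our proof is direct. It is akin to the theorem of Praeger \cite{Pr} that an infinite, connected, vertex- and edge-transitive digraph with finite, unequal in- and out-degrees maps onto the directed line; see also \cite[Thm 2.9]{Mol}.

\section{Height functions on Cayley graphs}\label{sec:Cay}

Let $\Ga=\langle S\mid R\rangle$ be an infinite group, where the generating set $S$ is finite, is closed under inversion in $\Ga$, and omits the identity $\id$. The relators are written as words in the letters of $S$. The \emph{Cayley graph} has vertex-set $\Ga$, with $v\sim vs$ for $s\in S$. Left multiplication by $\Ga$ is transitive and has trivial stabilizers, so that every subgroup of $\Ga$ is unimodular.

Let $C$ be the matrix whose $(\rho,s)$ entry counts the appearances of $s\in S$ in $\rho\in R$. Following \cite{GL}, a \emph{group height function} is a function of the form $h(s_1\cdots s_n)=x_{s_1}+\dots+x_{s_n}$, where $x\in\ZZ^S$ is non-zero and $Cx=0$. For completeness, we recover the two existence theorems of \cite{GL} for groups. The group theory involved is standard, and the deduction of the second theorem is that of \cite{GL}.

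\begin{theorem}[{\cite[Thm 4.1]{GL}}]\label{thm:group}
Group height functions are well defined, and are precisely the non-zero homomorphisms $\Ga\to\ZZ$; in particular, they do not depend on the presentation. One exists if and only if $\rank(C)<|S|$. For each such $h$, the pair $(h,\Ga)$ is a harmonic, unimodular \ghf.
\end{theorem}

\begin{theorem}[{\cite[Thm 5.1]{GL}}]\label{thm:vs}
Let $\Ga^*$ be a normal subgroup of finite index in $\Ga$, with derived series $\Ga^*=\Ga^*_{(1)}\ge\Ga^*_{(2)}\ge\cdots$. Suppose there is a largest $q$ for which $\Ga^*_{(q)}$ has finite index. Every Cayley graph of $\Ga$ then has a harmonic, unimodular \ghf\ $(h,\Ga^*_{(q)})$.
\end{theorem}

Such a $q$ exists if $\Ga^*$ is solvable, since the trivial subgroup has infinite index.

\begin{proof}[Proof of Theorem \ref{thm:group}]
The assignment $s\mapsto x_s$ extends to a homomorphism $\Ga\to\ZZ$ exactly when it sends every relator to $0$, that is, when $Cx=0$. This integer system has a non-zero integer solution exactly when $\rank(C)<|S|$. A non-zero homomorphism $h$ satisfies \eqref{eq:di}, and its increments at any vertex are the numbers $h(s)$, $s\in S$. They are not all zero, and $h(s^{-1})=-h(s)$. Hence $h$ is harmonic and increases everywhere.
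\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vs}]
The group $\sH=\Ga^*_{(q)}$ is normal in $\Ga$, being characteristic in $\Ga^*$. It has finite index, and is therefore finitely generated. Its abelianization $\sH/\Ga^*_{(q+1)}$ is an infinite, finitely generated abelian group, whence there is a non-zero homomorphism $F:\sH\to\ZZ$. Apply Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf1}

We begin with the usual weight function of a group $\sH\le\Aut(G)$ (compare \cite[Sect.\ 8.2]{LP}), namely the positive rational number
\begin{equation}\label{eq:M}
M(v)=\frac{|\Stab_v\id|}{|\Stab_{\id}v|},\qquad v\in V.
\end{equation}
Whether or not $\sH$ is unimodular,
\begin{equation}\label{eq:ratio}
\frac{M(u)}{M(v)}=\frac{|\Stab_uv|}{|\Stab_vu|},\qquad u,v\in V.
\end{equation}
Indeed, let $K=\Stab_u\cap\Stab_v\cap\Stab_{\id}$. For $x\in\{u,v,\id\}$, the index $n_x=[\Stab_x:K]$ is finite, since $\Stab_x$ has finite orbits. For $x,y\in\{u,v,\id\}$, we have $n_x=|\Stab_xy|\cdot[\Stab_x\cap\Stab_y:K]$, and so $|\Stab_xy|/|\Stab_yx|=n_x/n_y$. Both sides of \eqref{eq:ratio} therefore equal $n_u/n_v$.

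Assume now the hypotheses of the theorem. Having finite index in a transitive group, $\sH$ has finitely many orbits on $V$. Let $o_1,\dots,o_N$ be representatives, one from each orbit.

\begin{lemma}\label{lem:sum}
If $f:V\to\RR$ is \hdi, then
$$
\sum_{i=1}^N\frac{\De f(o_i)}{M(o_i)}=0.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:unim} and \eqref{eq:ratio}, $M$ is $\sH$-invariant. Therefore,
$$
J(u,v):=\frac{|\Stab_uv|}{M(u)}\,[f(v)-f(u)]
$$
depends only on the $\sH$-orbit of the directed edge $[u,v\rangle$. By \eqref{eq:ratio}, $J(v,u)=-J(u,v)$.

The sum in the lemma has a term $[f(v)-f(o_i)]/M(o_i)$ for each edge $[o_i,v\rangle$. Every orbit of directed edges is represented among these edges, and that of $[o_i,v\rangle$ is represented exactly $|\Stab_{o_i}v|$ times. The sum is thus the total of $J$ over the finitely many orbits of directed edges. Reversal permutes these orbits and changes the sign of $J$, so the total is zero.
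\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) An $\sH$-invariant harmonic function is constant: it takes finitely many values, and its maximum passes from any vertex to the neighbours of that vertex. The difference of two extensions as in (i) is harmonic and satisfies \eqref{eq:di}, with $c_\al=0$ since it vanishes on $\sH\id$. It is therefore constant, and hence zero. This proves uniqueness.

Let $U$ be the $N$-dimensional vector space over $\QQ$ of $\sH$-invariant functions $V\to\QQ$. We have just seen that the kernel of $\De:U\to U$ consists of the constants, so that $\De U$ has dimension $N-1$. It follows that
\begin{equation}\label{eq:image}
\De U=\Bigl\{g\in U:\ \sum_{i=1}^N \frac{g(o_i)}{M(o_i)}=0\Bigr\},
\end{equation}
because the right side has dimension $N-1$, and contains $\De U$ by Lemma \ref{lem:sum}.

For $v\in V$, let $f(v)$ be the least value of $F$ on the finite set of vertices of $\sH\id$ nearest to $v$. Each $\al\in\sH$ carries this set to the corresponding set for $\al v$, and adds a constant $c_\al$ to $F$. Thus $f:V\to\ZZ$ is an \hdi\ extension of $F$. By Lemma \ref{lem:sum} and \eqref{eq:image}, $\De f=\De g$ for some $g\in U$. After subtracting a constant from $g$, we may suppose that $g=0$ on $\sH\id$. Then $\psi=f-g$ is the required extension, and it is rational-valued.

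\smallskip\noindent
(ii) Since $\psi$ is non-constant, there are neighbours $a$, $b$ with $\psi(a)\ne\psi(b)$. For each $i$, choose $\g_i\in\Ga$ with $\g_io_i=a$, and let $b_i=\g_i^{-1}b$, a neighbour of $o_i$. For $t\in\ZZ$, set
$$
\psi'(v)=\sum_{j=1}^N t^j\,\psi(\g_jv),\qquad v\in V.
$$
Each $\psi\circ\g_j$ is harmonic and rational-valued. It satisfies \eqref{eq:di}, since $\g_j\al=(\g_j\al\g_j^{-1})\g_j$ and $\sH$ is normal in $\Ga$. Hence $\psi'$ has these three properties also.

For each $i$, the increment $\psi'(b_i)-\psi'(o_i)$ is a polynomial in $t$ in which $t^i$ has coefficient $\psi(b)-\psi(a)\ne0$. Fix an integer $t$ that is a root of none of these $N$ polynomials. The increments of $\psi'$ from $o_i$ to its neighbours sum to zero and are not all zero, so both signs occur. By difference-invariance, the same holds at every vertex, which is to say that $\psi'$ increases everywhere.

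\smallskip\noindent
(iii) The functions $\psi$ and $\psi'$ are rational by construction. The increments of $\psi'$ along edges take finitely many values, and so have a common denominator $k\ge1$. Since $G$ is connected, $h=k(\psi'-\psi'(\id))$ is integer-valued, and $(h,\sH)$ is a harmonic, unimodular \ghf.
\end{proof}

\begin{remark}
The finiteness of $[\Ga:\sH]$ was used only to ensure that $\sH$ is quasi-transitive. Part (i), and the rationality of $\psi$, hold by the same proof for any quasi-transitive, unimodular group of automorphisms of a connected, locally finite graph.
\end{remark}

\section{Proof of Theorem \ref{thm:non}}\label{sec:pf2}

Let $M$ be the weight function \eqref{eq:M} of $\sH$. It takes positive rational values, with $M(\id)=1$, and it is non-constant by \eqref{eq:ratio} and the failure of \eqref{eq:unim}. There is therefore a prime $p$ for which
$$
h(v):=\text{the exponent of $p$ in the factorization of $M(v)$}
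$$
is a non-constant function $V\to\ZZ$, with $h(\id)=0$.

Let $\g\in\Ga$. Since $\sH$ is normal, $\Stab_{\g u}=\g\,\Stab_u\,\g^{-1}$, and hence $|\Stab_{\g u}(\g v)|=|\Stab_uv|$. By \eqref{eq:ratio}, $M(\g u)/M(\g v)=M(u)/M(v)$, so that $h$ is $\Ga$-difference-invariant. Take neighbours $a$, $b$ with $h(a)<h(b)$. Every vertex is an image of $a$ under $\Ga$, and so has a higher neighbour. It is also an image of $b$, and so has a lower neighbour. Thus $(h,\Ga)$ is a \ghf, and so is $(h,\sH)$, since $\sH$ is quasi-transitive.

For the last claim we use, as in \cite{GL}, the grandparent graph of Trofimov \cite{Tr}. Fix an end of the $3$-regular tree, so that each vertex has one parent and two children, and join each vertex to its grandparent. Let $\sH=\Ga$ be the group of automorphisms of the tree that fix the end. It acts transitively on the new graph, and it is non-unimodular since $|\Stab_uv|=2$ and $|\Stab_vu|=1$ when $u$ is the parent of $v$. If $(h,\sH)$ is any \ghf, then $h$ changes by the same amount $c\ne0$ from each vertex to its parent. Summing over the parent, the grandparent, the two children, and the four grandchildren, we find that
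$$
\De h\equiv c+2c-2c-8c=-7c\ne0.
$$
The proof is complete.

\end{document}
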